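\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Uniqueness for the Schr\"odinger-Newton problem]
{A short proof of the uniqueness of concentrating solutions for the Schr\"odinger-Newton problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical Schr\"odinger-Newton equation
\[
-\e^2\Delta u+V(x)u=\frac{1}{8\pi\e^2}\Big(\int_{\R^3}\frac{u^2(\xi)}{|x-\xi|}d\xi\Big)u,\quad x\in\R^3.
\]
Luo, Peng and Wang showed that, for small $\e$, at most one positive solution concentrates at $k$ given nondegenerate critical points of $V$. We give a short proof under the same hypotheses. It consists of one linear estimate, one expansion of an explicit function and the mean value theorem. It also gives the first order displacement of the peaks, and corrects the estimate of the remainder when $k\ge2$.
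\end{abstract}

\maketitle

\section{Introduction and main results}

The Schr\"odinger-Newton equation
\begin{equation}\label{eq}
-\e^2\Delta u+V(x)u=\frac{1}{8\pi\e^2}\Big(\int_{\R^3}\frac{u^2(\xi)}{|x-\xi|}d\xi\Big)u,\quad u\in H^1(\R^3),
\end{equation}
describes the stationary states of a quantum particle which moves in an external potential $V$ and in its own gravitational field \cite{Penrose}. It is also Choquard's model for an electron in a plasma \cite{Lieb}. We write
\[
K(y)=\frac1{8\pi|y|},\qquad \phi[f]=K*f .
\]
Freezing the potential at a value $\lambda>0$ and rescaling leads to the limit problem
\begin{equation}\label{lim}
-\Delta Q+\lambda Q=\phi[Q^2]Q,\quad Q\in H^1(\R^3).
\end{equation}
Its ground state was found by Lieb \cite{Lieb}; see also \cite{MVS} for regularity and decay. Ma-Zhao \cite{MZ} classified the positive solutions, and nondegeneracy was proved by Lenzmann \cite{Lenzmann} and Wei-Winter \cite{WW}. We use these results in the following form.

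\smallskip
\noindent\textbf{Theorem A.} \emph{Problem \eqref{lim} has a smooth, positive, radial and strictly decreasing solution $Q_\lambda(y)=\lambda Q_1(\sqrt\lambda\,y)$, which decays exponentially together with all its derivatives. Every positive solution of \eqref{lim} is a translate of $Q_\lambda$. Every $\psi\in H^1(\R^3)$ with
\[
-\Delta\psi+\lambda\psi=\phi[Q_\lambda^2]\psi+2\phi[Q_\lambda\psi]Q_\lambda
\]
lies in the span of $\partial_1Q_\lambda,\partial_2Q_\lambda,\partial_3Q_\lambda$.}
\smallskip

We put $U_a=Q_{V(a)}$ and $M=\int Q_1^2$, so that $\int Q_\lambda^2=M\sqrt\lambda$.

For small $\e$, Wei-Winter \cite{WW} constructed positive solutions of \eqref{eq} with one peak near each of $k$ given local extrema or nondegenerate critical points of $V$; see also \cite{Chen,Secchi}. Uniqueness of concentrating solutions is usually obtained in one of two ways. One may show that all of them have the same local degree and then compute the total degree \cite{CH,DFGX,Glangetas}. Or one may apply local Pohozaev identities to the normalized difference of two solutions \cite{CLL,DLY}. Luo-Peng-Wang \cite{LPW} proved uniqueness for \eqref{eq} in the second way, and Guo-Luo-Wang-Yang \cite{GLWY} used the same method for solutions of prescribed mass. The Pohozaev identities for \eqref{eq} contain double integrals, and much of \cite{LPW} is devoted to estimating them. Our aim is a proof in which this work does not arise.

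\smallskip

The hypotheses are those of \cite{LPW}. The potential $V$ is bounded and of class $C^1$, with $\inf V>0$. The distinct points $a_1,\dots,a_k$ are nondegenerate critical points of $V$, by which we mean only that
\begin{equation}\label{V}
\nabla V(x)=H_j(x-a_j)+o(|x-a_j|)\quad\text{as }x\to a_j,
\end{equation}
where the symmetric matrix $H_j=D^2V(a_j)$ is invertible. Let $\|u\|_\e^2=\int(\e^2|\nabla u|^2+Vu^2)$.

\smallskip
\noindent\textbf{Definition A.} (\cite{CH,LPW}) \emph{A family $\{u_\e\}$ concentrates at $\{a_1,\dots,a_k\}$ if
\[
\Big\|u_\e-\sum_{j=1}^kU_j\Big(\frac{\cdot-x_j}{\e}\Big)\Big\|_\e=o(\e^{3/2})
\]
for some points $x_j=x_j(\e)\to a_j$ and some nonnegative $U_j\in H^1(\R^3)\setminus\{0\}$ with $U_j(0)=\max U_j$.}
\smallskip

The interaction between the peaks is described by the constants
\begin{equation}\label{const}
M_j=M\sqrt{V(a_j)},\qquad \mu_j=\sum_{l\ne j}M_lK(a_j-a_l),\qquad b_j=H_j^{-1}\sum_{l\ne j}M_l\nabla K(a_j-a_l).
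\end{equation}
We prove the following two theorems.

\begin{Thm}\label{th1}
Two families of positive solutions of \eqref{eq} which concentrate at the same nondegenerate critical point $a_1$ coincide for small $\e$. Such a family has the form
\[
u_\e=U_{a_1}\Big(\frac{\cdot-x_{1,\e}}{\e}\Big)+w_\e,\qquad |x_{1,\e}-a_1|=o(\e),\qquad\|w_\e\|_\e=O(\e^{7/2}).
\]
\end{Thm}

\begin{Thm}\label{th2}
Let $k\ge2$. Two families of positive solutions of \eqref{eq} which concentrate at the same nondegenerate critical points $\{a_1,\dots,a_k\}$ coincide for small $\e$. Such a family has the form
\begin{equation}\label{form}
u_\e=\sum_{j=1}^kU_{a_j}\Big(\frac{\cdot-x_{j,\e}}{\e}\Big)+w_\e,
\end{equation}
with the following properties.

\textup{(1)} $x_{j,\e}=a_j+\e b_j+o(\e)$, and $b_{j_0}\neq0$ for some $j_0$. In particular $|x_{j,\e}-a_j|=O(\e)$ for all $j$, and $C_1\e\le|x_{j_0,\e}-a_{j_0}|\le C_2\e$ for some $C_1,C_2>0$.

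\textup{(2)} If each frequency $V(a_j)$ is replaced by $V(a_j)-\e\mu_j$, then
\begin{equation}\label{sharp}
\Big\|u_\e-\sum_{j=1}^kQ_{V(a_j)-\e\mu_j}\Big(\frac{\cdot-x_{j,\e}}{\e}\Big)\Big\|_\e=O(\e^{7/2}).
\end{equation}

\textup{(3)} $c\,\e^{5/2}\le\|w_\e\|_\e\le C\e^{5/2}$ for some $c,C>0$ and all small $\e$. The lower bound holds for every choice of the centers in \eqref{form}.
\end{Thm}

\begin{Rem}
These theorems contain every assertion of \cite[Theorems 1.1 and 1.2]{LPW} but one. (We refer throughout to the arXiv version of March 2017.) It is stated there that $\|w_\e\|_\e=O(\e^{7/2})$ in \eqref{form} also for $k\ge2$. By \textup{(3)}, that bound is false for every such family, for instance for the solutions of \cite{WW}. Its correct form is \eqref{sharp}. The reason is that near $a_j$ the other peaks create a Newton potential $\e\mu_j+O(\e^2)$, which is missing from the error term $l_\e$ in \cite[Appendix C]{LPW}.
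\end{Rem}

Here is the idea of the proof. After rescaling, we write a solution as $W_z+w$, where $W_z$ is a sum of ground states translated by $z\in\R^{3k}$ and $w$ is orthogonal to the translation modes. The frequency of each ground state includes the potential of the other peaks. Once the peaks are located, this makes the error of $W_z$ of order $\e^2$, together with its derivatives in $z$. On the convex set where $z$ is small and $w=O(\e^2)$, the Hessian of the energy in the variables $(z,w)$ is then
\begin{equation}\label{matrix}
\begin{pmatrix}\frac{\e^2}2\operatorname{diag}(M_jH_j)+o(\e^2)&O(\e^2)\\[1mm] O(\e^2)&L+o(1)\end{pmatrix},
\end{equation}
where $\|Lw\|_{H^{-1}}\ge c\|w\|_{H^1}$. Any average of such operators is injective, so the set contains at most one solution.

\begin{Rem}
The variables $(z,w)$ and the linear estimate of Proposition \ref{linear} come from the Lyapunov-Schmidt method of Floer-Weinstein \cite{FW} and Oh \cite{Oh}, applied to \eqref{eq} in \cite{WW}. That $w$ changes the energy only by the square of the error is a basic principle of \cite{ABC,AM}. The role of the matrices $H_j$ in the small eigenvalues is familiar from the degree arguments \cite{CH,DFGX}. Absorbing the field of distant peaks into the parameters of the ground state is an idea used by Krieger-Martel-Rapha\"el \cite{KMR} for the time dependent Hartree equation.

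The simplification comes from combining these devices so that only the explicit function $W_z$ is ever expanded. We need no Pohozaev identity, no degree, no decay or pointwise estimate for the solutions, and no solution of an auxiliary equation for $w$. All $k\ge1$ are treated together. Apart from textbook facts, Theorem A is the only result quoted in the proofs.
\end{Rem}

Section \ref{s2} introduces the variables $(z,w)$ and proves the linear estimate. Section \ref{s3} expands the error of $W_z$ and locates the peaks. The theorems are proved in Section \ref{s4}, and three elementary facts on $\phi$ are recorded in the Appendix. We write $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_2$ for the norms of $H^1(\R^3)$, $H^{-1}(\R^3)$ and $L^2(\R^3)$. Positive constants $c,C$ do not depend on $\e$, and $O$, $o$ refer to $\e\to0$.

\section{The basic estimates}\label{s2}

Put $v(y)=u(\e y)$. Then $\|u\|_\e$ is comparable to $\e^{3/2}\|v\|$, and \eqref{eq} becomes $I'(v)=0$, where
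\[
I(v)=\frac12\int\big(|\nabla v|^2+V(\e y)v^2\big)-\frac14\int\phi[v^2]v^2.
\]
Explicitly,
\[
I'(v)=-\Delta v+V(\e y)v-\phi[v^2]v,\qquad
I''(v)w=-\Delta w+V(\e y)w-\phi[v^2]w-2\phi[vw]v .
\]
By Lemma \ref{app}(1), $I$ is a polynomial of degree four on $H^1(\R^3)$, and all its derivatives are bounded on bounded sets, uniformly in $\e$.

To any points $x_j=x_j(\e)\to a_j$ we attach the quantities
\[
\xi_j=x_j/\e,\qquad \delta=\e+\max_j|x_j-a_j|,\qquad\lambda_j=V(x_j)-\e\mu_j,
\]
the approximate solutions
\[
W_z=\sum_{j=1}^kQ_{\lambda_j}(\cdot-\xi_j-z_j),\qquad z=(z_1,\dots,z_k)\in\R^{3k},\quad|z|\le1,
\]
and the space
\[
E=\{w\in H^1(\R^3):Pw=0\},\qquad Pw=\Big(\int w\,\nabla U_{a_j}(\cdot-\xi_j)\Big)_{1\le j\le k}\in\R^{3k}.
\]
Neither $\lambda_j$ nor $E$ depends on $z$. By Theorem A, the map $\lambda\mapsto Q_\lambda$ is locally Lipschitz into $H^1$, and $z\mapsto W_z$ is smooth into $H^1$ with derivatives bounded uniformly in $\e$.

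\begin{Prop}\label{profile}
Let $u_\e$ be positive solutions of \eqref{eq} concentrating at $\{a_1,\dots,a_k\}$, and let $x_j$ be the points in Definition A. Then $v=u_\e(\e\,\cdot)$ satisfies $\|v-W_0\|=o(1)$.
\end{Prop}

\begin{proof}
Since $|\xi_j-\xi_l|\to\infty$ for $l\ne j$, we have $v(\cdot+\xi_j)\rightharpoonup U_j$ in $H^1$. By Lemma \ref{app}(2), $U_j$ solves \eqref{lim} with $\lambda=V(a_j)$. It is positive because $(-\Delta+\lambda)^{-1}$ has a positive kernel, and its maximum is at $0$. So $U_j=U_{a_j}$ by Theorem A. Finally, $Q_{\lambda_j}\to U_{a_j}$ in $H^1$.
\end{proof}

\begin{Prop}\label{decomp}
If $\|v-W_0\|=o(1)$, then for small $\e$ we can write
\begin{equation}\label{zw}
v=W_z+w,\qquad w\in E,\qquad|z|+\|w\|=o(1).
\end{equation}
\end{Prop}

\begin{proof}
We must solve $T(z)=P(v-W_0)$, where $T(z)=P(W_z-W_0)$. Here $T(0)=0$, $T''$ is uniformly bounded, and $T'(0)$ tends to an invertible diagonal matrix, with entries $-\frac13\|\nabla U_{a_j}\|_2^2$. Hence $z\mapsto z-T'(0)^{-1}\big(T(z)-P(v-W_0)\big)$ is a contraction of a ball $|z|\le C\|v-W_0\|$. Its fixed point gives \eqref{zw}.
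\end{proof}

\begin{Prop}\label{linear}
Let $L=I''(W_0)$. For small $\e$, we have $\|Lw\|_*\ge c\|w\|$ for all $w\in E$.
\end{Prop}

\begin{proof}
Otherwise, along a sequence $\e\to0$, there are $w\in E$ with $\|w\|=1$ and $\|Lw\|_*\to0$. We may assume that $w(\cdot+\xi_j)\rightharpoonup\psi_j$ in $H^1$ for each $j$. By Lemma \ref{app}(2), $\psi_j$ solves the linearized equation of Theorem A with $\lambda=V(a_j)$. Also $\int\psi_j\nabla U_{a_j}=0$. Thus $\psi_j=0$, and $w(\cdot+\xi_j)\to0$ in $L^2_{\rm loc}$.

Parts (1) and (3) of Lemma \ref{app} give $\phi[W_0^2](y)\le C\sum_j(1+|y-\xi_j|)^{-1}$. Therefore $\int\phi[W_0^2]w^2\to0$. The Cauchy-Schwarz inequality for the measure $K(y-y')\,dy\,dy'$ gives $\int\phi[W_0w]W_0w\le\int\phi[W_0^2]w^2$. We reach the contradiction
\[
o(1)=\langle Lw,w\rangle\ge\min\{1,\inf V\}-3\int\phi[W_0^2]w^2=\min\{1,\inf V\}-o(1).\qedhere
\]
\end{proof}

\section{More precise estimates}\label{s3}

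The next proposition is the main computation of the paper. It concerns $W_z$ alone.

\begin{Prop}\label{expansion}
Uniformly for $|z|\le1$, we have
\begin{equation}\label{error}
\|\partial_z^\alpha I'(W_z)\|_*=O(\e\delta)\quad\text{for }|\alpha|\le2,
\end{equation}
and, with a remainder that is $o(\e\delta)$ in $C^1$ as a function of $z$,
\begin{equation}\label{force}
\nabla_{z_j}I(W_z)=\frac{\e M_j}2H_j\big(x_j+\e z_j-a_j-\e b_j\big)+o(\e\delta).
\end{equation}
\end{Prop}

\begin{proof}
Write $S_j=Q_{\lambda_j}(\cdot-\xi_j-z_j)$. By \eqref{lim},
\begin{equation}\label{res}
I'(W_z)=\sum_j\Big(V(\e\,\cdot)-V(x_j)+\e\mu_j-\sum_{l\ne j}\phi[S_l^2]\Big)S_j-\sum_{l\ne m}\phi[S_lS_m]W_z .
\end{equation}
For $l\neq m$, the product $S_lS_m$ and its $z$-derivatives are bounded by $Ce^{-c/\e}e^{-c|\cdot-\xi_l|}$. So the last sum and its $z$-derivatives are $O(e^{-c/\e})$ in $L^2$.

Let $p_j(y,z)$ be the value at $\xi_j+y$ of the bracket multiplying $S_j$ in \eqref{res}. By Lemma \ref{app}(1), it is uniformly bounded together with its $z$-derivatives. We expand it for $|y|\le\e^{-1/2}$. Integrating \eqref{V} along the segment from $x_j$ to $x_j+\e y$ gives
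\[
V(x_j+\e y)-V(x_j)=\e H_j(x_j-a_j)\cdot y+\frac{\e^2}2H_jy\cdot y+o(\e\delta)(1+|y|^2).
\]
This expression does not depend on $z$, so no further derivatives of $V$ will be needed. For $l\ne j$, Lemma \ref{app}(3) and Taylor's formula for $K$ give
\begin{align*}
\phi[S_l^2](\xi_j+y)&=\e M\sqrt{\lambda_l}\,K\big(x_j-x_l+\e(y-z_l)\big)+O(e^{-c/\e})\\
&=\e M\sqrt{\lambda_l}\,K(x_j-x_l)+\e^2M_l\nabla K(a_j-a_l)\cdot(y-z_l)+o(\e^2)(1+|y|).
\end{align*}
Since $K$ is smooth near $a_j-a_l$, the first two $z$-derivatives of the remainders obey the same bounds. Moreover, $\sum_{l\ne j}M\sqrt{\lambda_l}K(x_j-x_l)=\mu_j+O(\delta)$, so the constant of order $\e$ in $p_j$ cancels. Recalling \eqref{const}, we find $p_j=q_j+o(\e\delta)(1+|y|^2)$, with two $z$-derivatives, where
\[
q_j(y,z)=\kappa_j(z)+\e H_j(x_j-a_j-\e b_j)\cdot y+\frac{\e^2}2H_jy\cdot y
\]
and $\kappa_j$ is an affine function of $z$ with coefficients $O(\e\delta)$. On the region $|y|>\e^{-1/2}$, the exponential decay of $S_j$ lets us replace $p_j$ by $q_j$ at a cost $O(e^{-c/\sqrt\e})$. Hence
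\begin{equation}\label{poly}
\Big\|\partial_z^\alpha\Big(I'(W_z)-\sum_jq_j(\cdot-\xi_j,z)S_j\Big)\Big\|_2=o(\e\delta)\quad\text{for }|\alpha|\le2 .
\end{equation}
All coefficients of the polynomial $q_j$ are $O(\e\delta)$, and \eqref{error} follows.

Next, insert \eqref{poly} into $\nabla_{z_j}I(W_z)=-\int I'(W_z)\nabla S_j$. The terms containing $S_l\nabla S_j$ with $l\ne j$ are exponentially small. Integrating by parts, we obtain, in $C^1$ with respect to $z$,
\[
\nabla_{z_j}I(W_z)=\frac12\int\nabla_yq_j(y,z)\,Q_{\lambda_j}^2(y-z_j)\,dy+o(\e\delta).
\]
Since $\nabla_yq_j$ is affine in $y$ and $Q_{\lambda_j}$ is even, the integral equals $\e M\sqrt{\lambda_j}\,H_j(x_j+\e z_j-a_j-\e b_j)$. As $M\sqrt{\lambda_j}\to M_j$, this proves \eqref{force}.
\end{proof}

Now set
\[
J(z,w)=I(W_z+w),\qquad|z|\le1,\quad w\in H^1(\R^3),\quad\|w\|\le1 .
\]
The derivatives of $J$ up to order four are bounded uniformly in $\e$, and $\partial_wJ(z,0)=I'(W_z)$. So Taylor's formula in $w$ gives, for $|\alpha|\le2$,
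\begin{align*}
\partial_z^\alpha J(z,w)&=\partial_z^\alpha I(W_z)+\langle\partial_z^\alpha I'(W_z),w\rangle+O(\|w\|^2),\\
\nabla_z\partial_wJ(z,w)&=\nabla_zI'(W_z)+O(\|w\|)\quad\text{in }H^{-1}.
\end{align*}
By \eqref{error}, whenever $\|w\|=O(\e\delta)$ we therefore have
\begin{equation}\label{J}
\partial_z^\alpha J(z,w)=\partial_z^\alpha I(W_z)+O(\e^2\delta^2)\quad(|\alpha|\le2),\qquad\|\nabla_z\partial_wJ(z,w)\|_*=O(\e\delta).
\end{equation}

\begin{Prop}\label{location}
Suppose that $I'(v)=0$ and that $v$ has the form \eqref{zw}. Then
\[
x_j=a_j+\e b_j+o(\e),\qquad\delta=O(\e),\qquad\|w\|=O(\e^2).
\]
\end{Prop}

\begin{proof}
For $0\le t\le1$ we have $I''(W_z+tw)=L+o(1)$ in operator norm. Thus
\[
0=I'(W_z+w)=I'(W_z)+Lw+o(\|w\|)\quad\text{in }H^{-1}.
\]
Proposition \ref{linear} and \eqref{error} give $\|w\|=O(\e\delta)$. Next, $\nabla_zJ(z,w)=\langle I'(v),\nabla_zW_z\rangle=0$, so \eqref{J} and \eqref{force} yield
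\[
H_j(x_j+\e z_j-a_j-\e b_j)=o(\delta).
\]
Since $H_j$ is invertible and $z=o(1)$, we get $x_j=a_j+\e b_j+o(\delta)$ for all $j$. Hence $\delta\le C\e+o(\delta)$, that is, $\delta=O(\e)$. The other two assertions follow.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{s4}

\begin{Prop}\label{unique}
Let $k\ge1$, and let $u_\e^{(1)},u_\e^{(2)}$ be families of positive solutions of \eqref{eq} concentrating at $\{a_1,\dots,a_k\}$. Then $u_\e^{(1)}=u_\e^{(2)}$ for small $\e$.
\end{Prop}

\begin{proof}
For $m=1,2$, let $v^{(m)}=u_\e^{(m)}(\e\,\cdot)$ and let $x_j^{(m)}$ be the points in Definition A. Propositions \ref{profile}, \ref{decomp} and \ref{location}, applied to each family, show that $x_j^{(1)}-x_j^{(2)}=o(\e)$. So if $W_z$ and $E$ are built from the points $x_j^{(1)}$, then $\|v^{(m)}-W_0\|=o(1)$ for both $m$. By Propositions \ref{decomp} and \ref{location}, $\delta=O(\e)$ and
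\[
v^{(m)}=W_{z^{(m)}}+w^{(m)},\qquad w^{(m)}\in E,\qquad z^{(m)}=o(1),\qquad\|w^{(m)}\|=O(\e^2).
\]
The same bounds hold on the segment joining $(z^{(1)},w^{(1)})$ to $(z^{(2)},w^{(2)})$. On this segment $\partial_w^2J=I''(W_z+w)=L+o(1)$. Together with \eqref{J} and the derivative of \eqref{force}, this shows that the Hessian of $J$ has the form \eqref{matrix} there.

Put $\zeta=z^{(1)}-z^{(2)}$ and $\omega=w^{(1)}-w^{(2)}\in E$. At both ends of the segment, $\nabla_zJ=0$ and $\partial_wJ=I'(v^{(m)})=0$ in $H^{-1}$. Integrating the Hessian along the segment gives
\begin{align}
0&=\frac{\e^2}2M_jH_j\zeta_j+o(\e^2|\zeta|)+O(\e^2\|\omega\|),\qquad j=1,\dots,k,\label{row1}\\
0&=L\omega+o(\|\omega\|)+O(\e^2|\zeta|)\qquad\text{in }H^{-1}.\label{row2}
\end{align}
From \eqref{row1} we get $|\zeta|\le C\|\omega\|$. From \eqref{row2} and Proposition \ref{linear} we get $\|\omega\|\le C\e^2|\zeta|$. For small $\e$ this forces $\zeta=0$ and $\omega=0$.
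\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1} and Theorem \ref{th2}}]
Uniqueness is Proposition \ref{unique}. By Propositions \ref{profile} and \ref{decomp}, $v=u_\e(\e\,\cdot)$ has the form \eqref{zw}. Put $x_{j,\e}=x_j+\e z_j$. Proposition \ref{location} and \eqref{V} give
\[
x_{j,\e}=a_j+\e b_j+o(\e),\qquad\lambda_j=V(a_j)-\e\mu_j+O(\e^2),\qquad\|w\|=O(\e^2).
\]
Since $\lambda\mapsto Q_\lambda$ is locally Lipschitz, it follows that
\begin{equation}\label{final}
\Big\|v-\sum_{j=1}^kQ_{V(a_j)-\e\mu_j}(\cdot-x_{j,\e}/\e)\Big\|=O(\e^2),
\end{equation}
which is \eqref{sharp}. If $k=1$, then $\mu_1=0$ and $b_1=0$, and Theorem \ref{th1} is proved.

Let $k\ge2$, and choose $j_0$ with $|a_{j_0}|$ maximal. Then $(a_{j_0}-a_l)\cdot a_{j_0}>0$ for all $l\ne j_0$. Since $\nabla K(x)$ is a negative multiple of $x$, we get $H_{j_0}b_{j_0}\cdot a_{j_0}<0$. So $b_{j_0}\ne0$, and (1) and (2) are proved.

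The upper bound in (3) follows from \eqref{final} and $\|Q_{V(a_j)-\e\mu_j}-U_{a_j}\|=O(\e)$. For the lower bound, note that every $\mu_j$ is positive, so that \eqref{final} gives
\[
\|v\|_2^2=M\sum_j\sqrt{V(a_j)-\e\mu_j}+O(\e^2)\le\sum_jM_j-c\e .
\]
On the other hand, any sum $S$ of translates of the positive functions $U_{a_1},\dots,U_{a_k}$ satisfies $\|S\|_2^2\ge\sum_jM_j$. Hence $\|v-S\|_2\ge\|S\|_2-\|v\|_2\ge c\e$. In the original variables this says that $\|w_\e\|_\e\ge c\,\e^{5/2}$, whatever the centers in \eqref{form}.
\end{proof}

\appendix
\section{Some facts on the Newton potential}

\begin{Lem}\label{app}
\textup{(1)} For $f,g\in H^1(\R^3)$, we have $\|\phi[fg]\|_{L^\infty}\le C\|f\|_2\|\nabla g\|_2$.

\textup{(2)} If $f_n\rightharpoonup f$, $g_n\rightharpoonup g$ and $h_n\rightharpoonup h$ in $H^1(\R^3)$, then $\phi[f_ng_n]h_n\to\phi[fg]h$ in the sense of distributions.

\textup{(3)} The function $M\sqrt\lambda\,K-\phi[Q_\lambda^2]$ is nonnegative. For $|y|\ge1$ it decays exponentially together with its derivatives, locally uniformly in $\lambda>0$.
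\end{Lem}

\begin{proof}
(1) Use the Cauchy-Schwarz inequality and Hardy's inequality $\|g/|\cdot-y|\|_2\le2\|\nabla g\|_2$.

(2) Fix $y$. The region $|y'-y|>R$ contributes at most $C/R$ to $\phi[f_ng_n-fg](y)$. The contribution of $|y'-y|\le R$ tends to $0$, because $K\in L^2_{\rm loc}$ and $f_ng_n\to fg$ in $L^2_{\rm loc}$ by Rellich's theorem. So $\phi[f_ng_n]\to\phi[fg]$ pointwise and, by (1), boundedly. Since $h_n\to h$ in $L^2_{\rm loc}$, the claim follows.

(3) By Newton's theorem, the mean of $|y-y'|^{-1}$ over the sphere $|y'|=s$ is $1/\max\{|y|,s\}$. Therefore
\[
M\sqrt\lambda\,K(y)-\phi[Q_\lambda^2](y)=\frac12\int_{|y|}^\infty\Big(\frac{s^2}{|y|}-s\Big)Q_\lambda^2(s)\,ds,
\]
and both assertions follow from this formula and the decay of $Q_\lambda$.
\end{proof}

\end{document}
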